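\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\id}{\mathrm{id}}

\title{\bf\Large Sharp minimum degree thresholds for the complexity of hypergraph coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwards proved that $k$-colorability of $n$-vertex graphs with minimum degree at least $cn$ changes from NP-complete to polynomial at $c=\frac{k-3}{k-2}$. We show that every coloring problem for uniform hypergraphs that is specified by a list of permitted color multisets has such a threshold, and that the threshold is a computable algebraic number.

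We find the threshold for strong $k$-coloring of $r$-uniform hypergraphs for all $r$ and $k$. This closes the gap that Szyma\'nska left for $r=3$ and $k\ge5$. For $r\ge 3$ we also determine the complexity at the threshold and just below it. Finally, we find the threshold for weak $k$-coloring under every type of minimum degree condition, extending results of Chen--Frieze and Szyma\'nska.
\end{abstract}

\section{Introduction}\label{SEC:intro}
Let $r\ge2$. An \textbf{$r$-graph} $\G$ is a family of $r$-subsets, called edges, of a finite vertex set $V(\G)$. We always write $n$ for $|V(\G)|$. If $T$ is a set of $\ell<r$ vertices, then its \textbf{link} $L_{\G}(T)$ consists of the $(r-\ell)$-sets $e$ with $T\cup e\in\G$, and its \textbf{degree} is $d_{\G}(T)\coloneqq|L_{\G}(T)|$. The smallest degree of an $\ell$-set is $\delta_\ell(\G)$, and $\delta(\G)\coloneqq\delta_1(\G)$. Two distinct vertices are \textbf{neighbors} if they lie in a common edge.

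An \textbf{$r$-pattern} $P$ is a family of $r$-multisets on a finite set $V(P)$. In particular, $r$-graphs are $r$-patterns. A map $\phi\colon V(Q)\to V(P)$ is a \textbf{homomorphism} if it sends each edge of $Q$, counted with multiplicities, to an edge of $P$. If there is such a map, then $Q$ is \textbf{$P$-colorable}. For a fixed pattern $P$, an integer $\ell\in[r-1]$ and a real number $c\ge0$, consider the problem
\[
\Col_\ell(P,c)\colon\quad\text{given an $r$-graph $\G$ with }\delta_\ell(\G)\ge c\binom{n-\ell}{r-\ell},\text{ is $\G$ $P$-colorable?}
\]
We say that $\Col_\ell(P,\cdot)$ \textbf{has threshold} $c_\ast$ if $\Col_\ell(P,c)$ is solvable in polynomial time for every $c>c_\ast$ and is NP-complete for every $c\in[0,c_\ast)$. Here NP-completeness is meant with respect to reductions whose outputs satisfy the degree condition.

The first result of this kind is due to Edwards~\cite{Edw86}, who found the threshold for the complete graph $K_k$. Chen--Frieze~\cite{CF96} treated $2$-colorings of $3$-graphs with linear minimum pair degree. Szyma\'nska~\cite{Szy13} began a systematic study for hypergraphs. She found the thresholds for $2$-coloring when $\ell\in\{1,2\}$. For strong $k$-coloring of $3$-graphs she obtained upper and lower bounds, which differ for every $k\ge5$. More recently, Hou--Liu--Zhao~\cite{HLZ24} gave fast coloring algorithms for inputs whose minimum degree is close to the largest possible value. To our knowledge, Szyma\'nska's gap has remained open, and no threshold theorem was known for general $P$, even when $r=2$.

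In this paper we solve the problem for $\ell=1$ and every pattern (Theorem~\ref{THM:general}), and we give closed formulas for the two classical notions of hypergraph coloring (Theorems~\ref{THM:strong} and~\ref{THM:weak}). A stability argument shows that, for $r\ge3$, strong coloring is still polynomial at the threshold itself, which is not the case for graphs (Theorem~\ref{THM:window}).

As in~\cite{Edw86}, our algorithms begin by guessing the colors of $O(\log n)$ vertices; compare also the exhaustive sampling of Arora--Karger--Karpinski~\cite{AKK99}. The sharp constants come from using the degree condition in two ways at once. It must hold for the vertices whose colors remain uncertain, and it also restricts the sizes of the color classes.

The rest of this section contains the general result. The explicit thresholds are stated in Section~\ref{SEC:explicit}. Constants in asymptotic notation may depend on the fixed parameters $r,k,P,c$, but never on the input.

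\subsection{Definitions}
Fix an $r$-pattern $P$ on $[k]$. We assume that no edge of $P$ consists of $r$ copies of one vertex, as otherwise every $r$-graph is $P$-colorable. For $I\subset[k]$, let $P[I]$ be the pattern formed by the edges inside $I$. We write $S+u$ for the multiset obtained by adding $u$ to $S$, and put $L_P(u)\coloneqq\{S\colon S+u\in P\}$.

Let $x$ be a probability vector on $[k]$ and let $\cS$ be a family of $s$-multisets on $[k]$. The \textbf{weight} $w_x(\cS)$ is the probability that $s$ independent samples from $x$ form a member of $\cS$.

\begin{definition}
A \textbf{scheme} is a pair $\sigma=(I,\mathfrak F)$, where $\emptyset\ne I\subset[k]$ and $\mathfrak F$ is a nonempty set of families of $(r-1)$-multisets on $I$, each of which is contained in $L_P(u)$ for some $u\in[k]$. Its \textbf{value} is
\[
\val(\sigma)\coloneqq\max_x\ \min\Big\{\min_{i\in I}w_x(L_P(i)),\ \min_{\cS\in\mathfrak F}w_x(\cS)\Big\},
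\]
where $x$ ranges over the probability vectors that vanish outside $I$.
\end{definition}

Fix a scheme $\sigma=(I,\mathfrak F)$. A homomorphism $h\colon P[I]\to P$ assigns to each $\cS\in\mathfrak F$ the list
\[
A_h(\cS)\coloneqq\{u\in[k]\colon h(S)+u\in P\text{ for all }S\in\cS\}.
\]
A \textbf{labeled pattern} is an $r$-pattern $X$ together with a map $\lambda\colon V(X)\to\mathfrak F$. It is \textbf{$h$-colorable} if some homomorphism $\phi\colon X\to P$ satisfies $\phi(v)\in A_h(\lambda(v))$ for all $v$.

Let $K_h$ be the labeled pattern whose vertices are the pairs $(\cS,u)$ with $u\in A_h(\cS)$. The vertex $(\cS,u)$ has label $\cS$, and a multiset of vertices is an edge if its second coordinates form an edge of $P$. Thus $X$ is $h$-colorable exactly when it has a label-preserving homomorphism to $K_h$. We write $h\preceq h'$ if $K_h$ is $h'$-colorable, or equivalently, if every $h$-colorable labeled pattern is $h'$-colorable. This relation is a preorder. Let $\id$ denote the inclusion of $P[I]$ in $P$. If $h\succeq\id$, then all the lists $A_h(\cS)$ are nonempty.

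Let $\mathbf B_h$ be the relational structure on $V(K_h)$ with one relation for every $(\cS_1,\dots,\cS_r)\in\mathfrak F^r$. This relation consists of the tuples $(z_1,\dots,z_r)$ that form an edge of $K_h$ and in which $z_j$ has label $\cS_j$ for all $j$. For a finite relational structure $\mathbf B$, the problem $\mathrm{CSP}(\mathbf B)$ asks whether given variables can be assigned elements of $\mathbf B$ so that given tuples of variables lie in given relations of $\mathbf B$. We use the dichotomy theorem for these problems.

\begin{theorem}[Bulatov~\cite{Bul17}, Zhuk~\cite{Zhu20}]\label{THM:CSP}
Call a finite relational structure with finitely many relations \textbf{tame} if its core has a weak near-unanimity polymorphism. If $\mathbf B$ is tame, then $\mathrm{CSP}(\mathbf B)$ is solvable in polynomial time. Otherwise it is NP-complete.
\end{theorem}

Tameness is decidable~\cite{Sig10}. We need no other property of it.

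\begin{definition}
A scheme is \textbf{hard} if there is no $h\succeq\id$ for which $\mathbf B_h$ is tame. Let $c(P)$ be the largest value of a hard scheme, and let $c(P)\coloneqq0$ if no scheme is hard.
\end{definition}

\subsection{General result}

\begin{theorem}\label{THM:general}
For every $r\ge2$ and every $r$-pattern $P$ as above, $\Col_1(P,\cdot)$ has threshold $c(P)$. The number $c(P)$ is algebraic and can be computed from $P$.
\end{theorem}

We prove Theorem~\ref{THM:general} in Section~\ref{SEC:general}.

\section{Thresholds for strong and weak colorings}\label{SEC:explicit}

\subsection{Strong colorings}
A \textbf{strong $k$-coloring} gives neighbors different colors from $[k]$. In other words, it is a homomorphism to the complete $r$-graph $K_k^r$.

\begin{theorem}[\cite{Edw86}]\label{THM:Edwards}
For $k\ge3$, the problem $\Col_1(K_k^2,\cdot)$ has threshold $\frac{k-3}{k-2}$.
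\end{theorem}

For $k\ge r+2$, let $\tau=\tau(r,k)\in(0,1/3]$ be the unique positive root of
\begin{equation}\label{equ:tau}
3\tau+\frac{3(r-2)}{k-r-1}\,\tau^2+\frac{(r-2)(r-3)}{(k-r-1)(k-r)}\,\tau^3=1,
\end{equation}
and define
\[
\rho(r,k)\coloneqq\frac{(k-3)(k-4)\cdots(k-r-1)}{(k-3+3\tau)^{r-1}}.
\]
For $k\in\{r,r+1\}$ put $\rho(r,k)\coloneqq0$. The next theorem contains Theorem~\ref{THM:Edwards}, and its case $r=3$ closes the gap in~\cite{Szy13}.

\begin{theorem}\label{THM:strong}
For all $k\ge r\ge2$, the problem $\Col_1(K_k^r,\cdot)$ has threshold $\rho(r,k)$. In particular, for $3$-graphs and $k\ge5$ the threshold is
\[
\rho(3,k)=\frac{4(k-3)(k-4)}{\big(6-k+\sqrt{3(k-4)(3k-8)}\big)^2}.
\]
\end{theorem}

For example, $\rho(3,5)=(11-\sqrt{21})/25\approx0.2567$ and $\rho(3,6)=2/5$. When $\ell\ge2$ there is no threshold to find, since $\delta_\ell(\G)>0$ makes every two vertices neighbors.

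For graphs, the threshold itself lies on the hard side. Indeed, join a graph $X$ on $\nu$ vertices to the complete $(k-3)$-partite graph with parts of size $\nu$. The result has minimum degree at least $\frac{k-3}{k-2}n$, and it is $k$-colorable exactly when $X$ is $3$-colorable. Hypergraphs behave differently.

\begin{theorem}\label{THM:window}
Let $r\ge3$ and $k\ge r+2$. Consider strong $k$-colorability of $r$-graphs $\G$ that are given together with an integer $t\ge1$ such that
\begin{equation}\label{equ:window}
\delta(\G)\ge\rho(r,k)\binom{n-1}{r-1}-tn^{r-2}.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item The problem can be solved in time $2^{O(t)}n^{O(1)}$. In particular, $\Col_1(K_k^r,\rho(r,k))$ is solvable in polynomial time.
\item For every fixed $\gamma>0$, the problem is NP-complete on inputs with $t\le n^\gamma$. Under the Exponential Time Hypothesis it cannot be solved in time $2^{o(t)}n^{O(1)}$.
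\end{enumerate}
\end{theorem}

Theorems~\ref{THM:strong} and~\ref{THM:window} are proved in Section~\ref{SEC:strong}.

\subsection{Weak colorings}
A \textbf{weak $k$-coloring} is a map to $[k]$ under which no edge is monochromatic. It is a homomorphism to the pattern $W_k^r$ of all nonconstant $r$-multisets on $[k]$.

\begin{theorem}[\cite{Szy13}]
For $r\ge3$ and $\ell\in\{1,2\}$, the problem $\Col_\ell(W_2^r,\cdot)$ has threshold $1-2^{1-r+\ell}$.
\end{theorem}

We remove the restrictions on both $\ell$ and the number of colors.

\begin{theorem}\label{THM:weak}
Let $r\ge3$, $k\ge2$, $\ell\in[r-1]$ and $s\coloneqq r-\ell$. Then $\Col_\ell(W_k^r,\cdot)$ has threshold
\[
1-\big(k-2+2^{1-1/s}\big)^{-s}.
\]
For every fixed $c$ above the threshold, all weak $k$-colorings of the input can be listed in polynomial time.
\end{theorem}

\noindent\textbf{Remark.} For $\ell=r-1$ the threshold equals $\frac{k-2}{k-1}$, whatever the uniformity.

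\medskip
Theorem~\ref{THM:weak} is proved in Section~\ref{SEC:weak}. The proofs of Theorems~\ref{THM:strong},~\ref{THM:window} and~\ref{THM:weak} do not use Theorem~\ref{THM:CSP}.

\section{Proof of Theorem~\ref{THM:general}}\label{SEC:general}
We first set up the sampling step that all our algorithms share. Fix $k$, $\ell\in[r-1]$ and $\varepsilon>0$, and let $s\coloneqq r-\ell$. The \textbf{profile} of a map $\phi\colon V(\G)\to[k]$ is the vector $x$ with $x_i\coloneqq|\phi^{-1}(i)|/n$.

\begin{definition}\label{DEF:view}
A \textbf{view} of $\G$ assigns to each $\ell$-set $T\subset V(\G)$ a family $\cS_T$ of $s$-multisets on $[k]$. It is \textbf{$\varepsilon$-faithful} to $\phi\colon V(\G)\to[k]$ if the following hold for every $T$.
\begin{enumerate}[label=(\roman*)]
\item\label{view1} Every $S\in\cS_T$ equals $\phi(e)$ for some $e\in L_{\G}(T)$.
\item\label{view2} If at least $\varepsilon\binom ns$ sets $e\in L_{\G}(T)$ satisfy $\phi(e)=S$, then $S\in\cS_T$.
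\end{enumerate}
\end{definition}

At most $w_x(\cS_T)n^s/s!$ sets of size $s$ have their image in $\cS_T$, and there are at most $k^s$ other possible images. This gives the following bound.

\begin{fact}\label{FACT:degree}
If a view is $\varepsilon$-faithful to a map with profile $x$, then every $\ell$-set $T$ satisfies
\[
s!\,d_{\G}(T)/n^s\le w_x(\cS_T)+k^s\varepsilon.
\]
\end{fact}

\begin{lemma}\label{LEM:views}
Given $\G$, one can compute in polynomial time a list of views such that, for every $\phi\colon V(\G)\to[k]$, some view in the list is $\varepsilon$-faithful to $\phi$.
\end{lemma}
\begin{proof}
We use two results on expanders; see~\cite[Theorems~8.2 and~3.6]{HLW06}. First, for each $q$ there is an explicit $8$-regular multigraph on $q^2$ vertices whose nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8<1$ (Gabber--Galil). Second, if the nontrivial normalized eigenvalues of a regular multigraph have absolute value at most $\mu$, then a random walk of length $p$ with a uniform starting vertex stays inside a given set of density $\beta$ with probability at most $(\beta+\mu)^p$ (Ajtai--Koml\'os--Szemer\'edi).

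Choose $q$ with $\binom ns\le q^2\le4\binom ns$. A suitable constant power of the first graph has constant degree and $\mu\le\varepsilon/8$. Identify the $s$-subsets of $V(\G)$ with distinct vertices of this power. Choose $p=O(\log n)$ such that $(1-\varepsilon/8)^p<k^{-s}n^{-\ell}$.

For every walk of length $p$, let $\mathcal T$ be the family of $s$-sets that it visits. For every map $\psi\colon\bigcup\mathcal T\to[k]$, output the view
\[
\cS_T\coloneqq\{\psi(e)\colon e\in\mathcal T\cap L_{\G}(T)\}.
\]
There are $n^{O(1)}$ walks, and $n^{O(1)}$ maps for each walk.

Now fix $\phi$. There are at most $k^sn^\ell$ families $\{e\in L_{\G}(T)\colon\phi(e)=S\}$ of size at least $\varepsilon\binom ns$, and each has density at least $\varepsilon/4$ in the expander. By the union bound, some walk meets all of them. This walk and the restriction $\psi$ of $\phi$ give an $\varepsilon$-faithful view.
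\end{proof}

Given an $r$-pattern $Q$ and disjoint sets $(V_u)_{u\in V(Q)}$, the corresponding \textbf{blowup} is the $r$-graph on $\bigcup_uV_u$ whose edges are the $r$-sets that project to edges of $Q$.

\begin{fact}\label{FACT:blowup}
Suppose that $P$ has $k$ vertices and that $|V_u|>(r-1)k$ for all $u$. Then the blowup is $P$-colorable if and only if $Q$ is.
\end{fact}
\begin{proof}
A coloring of $Q$ lifts to the blowup. Conversely, given a coloring of the blowup, assign to $u$ a color that appears at least $r$ times on $V_u$. Each edge of $Q$ is the projection of an $r$-set of vertices carrying the assigned colors, so we obtain a homomorphism $Q\to P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:general}]
There are finitely many schemes, and hardness of a scheme is decidable. Each value is the maximum, over a simplex, of the minimum of finitely many integer polynomials. By quantifier elimination over the reals, $c(P)$ is algebraic and computable.

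Put $s\coloneqq r-1$. We observe that, for $h\succeq\id$, deciding $h$-colorability is the same problem as $\mathrm{CSP}(\mathbf B_h)$. Given a labeled pattern, order each edge and impose the relation indexed by its labels. Isolated vertices can be ignored, because all lists are nonempty. Conversely, in an instance of $\mathrm{CSP}(\mathbf B_h)$ every occurrence of a variable prescribes a label for it. If two occurrences disagree, then the instance has no solution. Otherwise it is a labeled pattern.

\medskip\noindent\emph{The case $c>c(P)$.} Choose $\varepsilon>0$ with $c-2k^s\varepsilon>c(P)$. We may assume that $n$ is large. The algorithm runs through the views from Lemma~\ref{LEM:views} with $\ell=1$, and through all $I\subset[k]$ for which $\sigma=(I,\{\cS_v\colon v\in V(\G)\})$ is a scheme. For every $h\succeq\id$ with $\mathbf B_h$ tame, it tests whether $\G$, labeled by $v\mapsto\cS_v$, is $h$-colorable. It accepts if some test succeeds. Only finitely many structures $\mathbf B_h$ can occur, so this takes polynomial time by Theorem~\ref{THM:CSP}. If the algorithm accepts, then $\G$ is $P$-colorable.

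Suppose that $\phi\colon\G\to P$ is a homomorphism, with image $I$ and profile $x$. Consider a view in the list that is $\varepsilon$-faithful to $\phi$. By Definition~\ref{DEF:view}~\ref{view1}, we have $\cS_v\subset L_P(\phi(v))$ for every $v$. Hence $\sigma$ is a scheme, and $\phi$ shows that the labeled $r$-graph $\G$ is $\id$-colorable. By Fact~\ref{FACT:degree},
\[
w_x(L_P(\phi(v)))\ge w_x(\cS_v)\ge c-2k^s\varepsilon>c(P)\quad\text{for all }v\in V(\G).
\]
So $\val(\sigma)>c(P)$, and $\sigma$ is not hard. Thus $\mathbf B_h$ is tame for some $h\succeq\id$. As $\G$ is $h$-colorable for this $h$, the algorithm accepts.

\medskip\noindent\emph{The case $c<c(P)$.} Membership in NP is clear. Take a hard scheme $\sigma=(I,\mathfrak F)$ of value greater than $c$. By continuity, there is a rational probability vector $x$ with support exactly $I$ such that all the weights in the definition of $\val(\sigma)$ exceed $c$. Choose $h\succeq\id$ that is maximal in the preorder, so that $h\preceq h'$ implies $h'\preceq h$. Since $\sigma$ is hard, $\mathrm{CSP}(\mathbf B_h)$ is NP-complete. We reduce it to $\Col_1(P,c)$.

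If the instance prescribes two labels for one variable, output the complete $r$-graph on $(r-1)k+1$ vertices, which is not $P$-colorable. Otherwise the instance is a labeled pattern $X$. Let $X'$ be the disjoint union of $X$ and $K_h$, with labeling $\lambda$. Let $Q$ be the pattern on the disjoint union of $I$ and $V(X')$ with edge set
\[
P[I]\ \cup\ X'\ \cup\ \{S+v\colon v\in V(X'),\ S\in\lambda(v)\}.
\]
A homomorphism $Q\to P$ consists precisely of a homomorphism $h'\colon P[I]\to P$ and an $h'$-coloring of $X'$.

If $X$ is $h$-colorable, then so is $X'$, and hence $Q$ is $P$-colorable. Conversely, suppose that $X'$ is $h'$-colorable for some $h'$. Since $X'$ contains $K_h$, we have $h\preceq h'$. By maximality $h'\preceq h$, so $X$ is $h$-colorable. Therefore $Q$ is $P$-colorable if and only if $X$ is $h$-colorable.

Let $\G$ be the blowup of $Q$ in which each $i\in I$ receives $\lceil x_iN\rceil$ vertices and each vertex of $X'$ receives $(r-1)k+1$ vertices. Here $N\coloneqq C|V(X')|$ for a large constant $C$. By Fact~\ref{FACT:blowup}, $\G$ is $P$-colorable if and only if $Q$ is. A vertex of $\G$ lying over $i\in I$ has degree at least $w_x(L_P(i))N^s/s!-O(N^{s-1})$. A vertex lying over $v\in V(X')$ has degree at least $w_x(\lambda(v))N^s/s!-O(N^{s-1})$. Since $n\le(1+O(1/C))N$, we obtain $\delta(\G)\ge c\binom{n-1}s$ when $C$ is large enough.
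\end{proof}

\section{Preparations for strong colorings}\label{SEC:prep}
Throughout this section $k\ge r+2$. Put
\[
s\coloneqq r-1,\qquad m\coloneqq k-3\ge s,\qquad A\coloneqq[m],\qquad B\coloneqq[k]\setminus A,
\]
so that $|B|=3$. Also put $\rho\coloneqq\rho(r,k)$, $a\coloneqq1/(m+3\tau)$ and $b\coloneqq\tau a$. Then $ma+3b=1$ and $0<b<a$.

Let $e_j$ be the $j$th elementary symmetric polynomial, with $e_0=1$ and $e_j=0$ for $j<0$. For a probability vector $x$ on $[k]$ and $J\subset[k]$, define
\[
w(x;J)\coloneqq s!\,e_s\big((x_j)_{j\in J}\big)
\quad\text{and}\quad
F(x)\coloneqq\min\Big\{w(x;A),\ \min_{i\in A}w(x;[k]\setminus\{i\})\Big\}.
\]
If $\phi$ has profile $x$, then exactly $w(x;J)n^s/s!$ sets of size $s$ receive $s$ different colors from $J$.

For $\alpha\in[0,1/m]$, let $y(\alpha)$ be the probability vector that equals $\alpha$ on $A$ and $\beta\coloneqq(1-m\alpha)/3$ on $B$. Define
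\[
g(\alpha)\coloneqq w(y(\alpha);A)=s!\binom ms\alpha^s
\quad\text{and}\quad
f(\alpha)\coloneqq w(y(\alpha);[k]\setminus\{1\}).
\]

\begin{lemma}\label{LEM:opt}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{opt1} Let $\alpha$ be the mean of $x$ on $A$, and let $x_i$ be a largest entry with $i\in A$. Then $w(x;A)\le g(\alpha)$ and $w(x;[k]\setminus\{i\})\le f(\alpha)$.
\item\label{opt2} We have $f(a)=g(a)=\rho$, and $f$ is strictly decreasing on $[a,1/m]$. Moreover, there is a constant $K>0$ such that
\[
f(\alpha)-\rho\le K\max\{\rho-g(\alpha),0\}\quad\text{for all }\alpha\in[0,1/m].
\]
\item\label{opt3} Every probability vector $x$ satisfies $F(x)\le\rho$. If $r\ge3$, then equality holds only for $x=y(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any list $z$ of nonnegative numbers,
\begin{equation}\label{equ:average}
e_s(u,v,z)=e_s(z)+(u+v)e_{s-1}(z)+uv\,e_{s-2}(z).
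\end{equation}
So averaging two entries does not decrease $e_s$. By repetition and continuity, neither does replacing a block of entries by their mean. This gives $w(x;A)\le g(\alpha)$. For the second inequality in~\ref{opt1}, average the entries in $A\setminus\{i\}$ and, separately, those in $B$. The former have mean $\alpha'\le\alpha$, and raising them to $\alpha$ does not decrease $e_s$.

The identity $g(a)=\rho$ is the definition of $\rho$. Multiplying~\eqref{equ:tau} by $\binom{m-1}{s-1}$ gives
\[
\sum_{j=1}^3\binom3j\binom{m-1}{s-j}\tau^j=\binom{m-1}{s-1}.
\]
Consequently,
\[
f(a)=s!\,a^s\sum_{j=0}^3\binom3j\binom{m-1}{s-j}\tau^j=s!\,a^s\left(\binom{m-1}s+\binom{m-1}{s-1}\right)=g(a).
\]

Let $E$ be the value of $e_{s-1}$ at $m-1$ copies of $\alpha$ and two copies of $\beta$. If $m\ge2$, let $E'$ be its value at $m-2$ copies of $\alpha$ and three copies of $\beta$, and otherwise let $E'\coloneqq0$. Then $f'(\alpha)=s!\,((m-1)E'-mE)$. For $\alpha\ge a$ we have $\alpha>\beta$, so $E\ge E'$. Also $E>0$, because $m-1\ge s-1$. Hence $f'(\alpha)<0$ on $[a,1/m]$, and the inequality in~\ref{opt2} holds on this interval. For $\alpha<a$ it holds for large $K$, since $f$ is Lipschitz and $\rho-g(\alpha)\ge s!\binom msa^{s-1}(a-\alpha)$.

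To prove~\ref{opt3}, suppose that $F(x)\ge\rho$. By~\ref{opt1}, both $g(\alpha)$ and $f(\alpha)$ are at least $\rho$. The first condition gives $\alpha\ge a$, and then the second gives $\alpha=a$. Thus $F(x)=\rho$, and $w(x;[k]\setminus\{i\})=f(a)$.

Now let $s\ge2$. The value of $e_s$ at $m-1$ copies of $\alpha'$ and three copies of $b$ is a nonconstant polynomial in $\alpha'$ with nonnegative coefficients. So equality in~\ref{opt1} forces $\alpha'=a$. The largest entry on $A$ then equals the mean, and therefore $x$ equals $a$ on all of $A$. If two entries on $B$ were different, then by~\eqref{equ:average} averaging them would strictly increase $w(x;[k]\setminus\{i\})$, as at least $s-2$ of the other entries are positive. This would contradict~\ref{opt1}. Hence $x=y(a)$.
\end{proof}

Given a view with $\ell=1$, let the \textbf{list} $\Lambda(v)$ of a vertex $v$ be the set of colors that occur in no member of $\cS_v$.

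\begin{fact}\label{FACT:lists}
Let $\phi$ be a strong $k$-coloring of $\G$ with profile $x$, and suppose that $s!\,\delta(\G)/n^s\ge z$. For a view that is $\varepsilon$-faithful to $\phi$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{lists1} Every vertex $v$ satisfies $\phi(v)\in\Lambda(v)$ and $w(x;[k]\setminus\Lambda(v))\ge z-k^s\varepsilon$.
\item\label{lists2} If $B\subset\Lambda(v)$ for some vertex $v$, then $F(x)\ge z-k^s\varepsilon$.
\end{enumerate}
\end{fact}
\begin{proof}
The members of $\cS_v$ consist of $s$ distinct colors, none equal to $\phi(v)$. So~\ref{lists1} follows from Fact~\ref{FACT:degree}. In~\ref{lists2}, it gives $w(x;A)\ge z-k^s\varepsilon$. Let $i\in A$. If $x_i>0$, then the degree of a vertex of color $i$ shows that $w(x;[k]\setminus\{i\})\ge z$. If $x_i=0$, then $w(x;[k]\setminus\{i\})\ge w(x;A)$.
\end{proof}

The next observation was used by Edwards~\cite{Edw86}. It holds because each vertex has a binary choice and each pair of neighbors imposes clauses of length at most two.

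\begin{fact}\label{FACT:2SAT}
If each vertex has a list of at most two colors, then the existence of a strong coloring from the lists is an instance of $2$-SAT, and so can be decided in polynomial time.
\end{fact}

Both hardness results for strong colorings come from one construction.

\begin{lemma}\label{LEM:hard}
Given a graph $X$ on $\nu$ vertices and an integer $N\ge1$, one can construct, in time polynomial in $\nu+N$, an $r$-graph $\G$ with $N\le n\le N+k+\nu$ and
\[
\delta(\G)\ge\rho\binom{n-1}s-(k+\nu)n^{s-1}
\]
that is strongly $k$-colorable if and only if $X$ is $3$-colorable.
\end{lemma}
\begin{proof}
Start with a blowup of $K_k^r$ whose classes $V_i$ have size $\lceil aN\rceil$ for $i\in A$ and $\lceil bN\rceil$ for $i\in B$. Add the vertices of $X$. For each $v\in V(X)$, add the edges $\{v\}\cup e$, where $e$ ranges over the $s$-sets with vertices in $s$ different classes indexed by $A$. Fix an $(r-2)$-set $e_0$ with vertices in different classes indexed by $A$, and add $\{u,v\}\cup e_0$ for every edge $uv$ of $X$.

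Vertices in classes indexed by $A$ have degree at least $f(a)N^s/s!$, and all other vertices have degree at least $g(a)N^s/s!$. Both numbers equal $\rho N^s/s!$. The degree bound follows from $N^s\ge n^s-s(k+\nu)n^{s-1}$.

Any two vertices from different classes are neighbors. So, up to renaming the colors, a strong $k$-coloring gives color $i$ to all of $V_i$. The colors left for $V(X)$ are exactly those in $B$, and the only remaining requirement is that $X$ be colored properly.
\end{proof}

\section{Proofs of Theorems~\ref{THM:strong} and~\ref{THM:window}}\label{SEC:strong}

\begin{proof}[Proof of Theorem~\ref{THM:strong}]
Put $s\coloneqq r-1$ and $\rho\coloneqq\rho(r,k)$. If $c<\rho$, apply Lemma~\ref{LEM:hard} with $N=C(k+\nu)$ for a large constant $C$. This reduces graph $3$-colorability to $\Col_1(K_k^r,c)$.

Now let $c>\rho$. Choose $\varepsilon>0$ with $c-2k^s\varepsilon>\rho$, and assume that $n$ is large enough that $s!\,\delta(\G)/n^s\ge c-k^s\varepsilon$. Suppose that a view is $\varepsilon$-faithful to a strong $k$-coloring. We claim that all its lists have size at most two. If $k\le r+1$, then each $\cS_v$ is nonempty by Fact~\ref{FACT:degree}, so $|\Lambda(v)|\le k-s\le2$. If $k\ge r+2$ and some list has three colors, then we may rename the colors so that this list contains $B$. Fact~\ref{FACT:lists}~\ref{lists2} gives $F(x)>\rho$, contradicting Lemma~\ref{LEM:opt}~\ref{opt3}.

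It therefore suffices to apply Fact~\ref{FACT:2SAT} to each view from Lemma~\ref{LEM:views} whose lists all have size at most two.

For $r=3$, equation~\eqref{equ:tau} reads $3\tau+3\tau^2/(k-4)=1$. Solving it gives the stated formula.
\end{proof}

At the threshold, lists of size three can occur. We will show that their presence forces the profile to be close to $y(a)$. The vertices with uncertain colors are then either few or densely joined to one another.

\begin{proof}[Proof of Theorem~\ref{THM:window}]
For (ii), use Lemma~\ref{LEM:hard} with $t=k+\nu$ and $N=t^{\lceil1/\gamma\rceil}$. Graph $3$-colorability is NP-complete, and under the Exponential Time Hypothesis it has no $2^{o(\nu)}$-time algorithm~\cite{IPZ01}. Both assertions follow.

We turn to (i), keeping the notation of Section~\ref{SEC:prep}. All entries of $y(a)$ are positive. Hence, for $i\in A$ and $j\ne i$,
\[
w(y(a);[k]\setminus\{i,j\})<w(y(a);[k]\setminus\{i\})=\rho.
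\]
By Lemma~\ref{LEM:opt}~\ref{opt3} and compactness, vectors $x$ with $F(x)$ close to $\rho$ are close to $y(a)$. So there is $\eta>0$ such that $F(x)\ge\rho-\eta$ implies
\begin{equation}\label{equ:stable}
\min_{j\in[k]}x_j\ge b/2
\quad\text{and}\quad
w(x;[k]\setminus\{i,j\})<\rho-\eta\ \text{ for all }i\in A,\ j\ne i.
\end{equation}
With $K$ as in Lemma~\ref{LEM:opt}~\ref{opt2}, define the constants
\[
\kappa\coloneqq\tfrac12(b/2)^s,\qquad
\varepsilon\coloneqq\min\Big\{\kappa,\frac{\eta}{k^s+1}\Big\},\qquad
M\coloneqq\frac{9(K+1)s!}{\kappa}.
\]
Let $\theta\coloneqq3s!\,t/n$. Since $s!\binom{n-1}s\ge n^s-s^2n^{s-1}$ and $s^2\le2\cdot s!$, condition~\eqref{equ:window} gives
\begin{equation}\label{equ:theta}
s!\,\delta(\G)/n^s\ge\rho-\theta.
\end{equation}
If $\theta>\varepsilon$, then $n=O(t)$ and we try all $k^n$ maps. So assume that $\theta\le\varepsilon$.

The algorithm treats each view from Lemma~\ref{LEM:views} in turn, skipping those with an empty list. Let $Z$ be the set of vertices $v$ with $|\Lambda(v)|\ge2$. Give each vertex outside $Z$ the only color in its list. For $v\in Z$, obtain $\Lambda'(v)$ from $\Lambda(v)$ by deleting the colors of the neighbors of $v$ outside $Z$. Put $Z'\coloneqq\{v\in Z\colon|\Lambda'(v)|\ge3\}$. Then perform the first of the following steps that applies, if any does.
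\begin{enumerate}[label=(\arabic*)]
\item If $Z'=\emptyset$, apply Fact~\ref{FACT:2SAT}.
\item If $|Z|\le2Mt$, try all colorings of $Z$.
\item If each vertex of $Z'$ has at least $|Z|/(2M)$ neighbors in $Z$, find a set $D\subset Z$ of size $O(\log n)$ that contains a neighbor of every vertex of $Z'$. For each map $D\to[k]$, fix these colors and delete them from the lists of the neighbors. If all remaining lists have size at most two, apply Fact~\ref{FACT:2SAT}.
\end{enumerate}
The set $D$ can be found greedily: by averaging, some vertex of $Z$ is a neighbor of at least a $1/(2M)$ fraction of the vertices of $Z'$ that are not yet covered. The algorithm accepts only if it finds a strong $k$-coloring, and it runs in time $2^{O(t)}n^{O(1)}$.

Suppose that $\G$ has a strong $k$-coloring $\phi$ with profile $x$, and consider a view in the list that is $\varepsilon$-faithful to $\phi$. We show that the algorithm accepts at this view. By Fact~\ref{FACT:lists}~\ref{lists1}, the colors given outside $Z$ agree with $\phi$, and $\phi(v)\in\Lambda'(v)$ for all $v\in Z$. So we are done if $Z'=\emptyset$.

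Otherwise, rename the colors so that some list contains $B$. By~\eqref{equ:theta} and Fact~\ref{FACT:lists}~\ref{lists2}, we have $F(x)\ge\rho-\eta$, and hence~\eqref{equ:stable} holds. Fact~\ref{FACT:lists}~\ref{lists1} also gives $w(x;[k]\setminus\Lambda(v))\ge\rho-\eta$ for every $v$. By~\eqref{equ:stable}, no list contains a color from $A$ together with another color. Thus
\begin{equation}\label{equ:inB}
\Lambda(v)\subset B\ \text{ for all }v\in Z,
\qquad\text{and}\qquad
\Lambda'(v)=B\ \text{ for all }v\in Z'.
\end{equation}
Let $\alpha$ be the mean of $x$ on $A$.

\begin{claim}\label{CLAIM:loss}
We have $\kappa|Z|/(3n)\le f(\alpha)-\rho+\theta$.
\end{claim}
\begin{proof}
Let $x_i$ be a largest entry with $i\in A$. Call an $r$-set \textbf{missing} if its vertices have distinct colors, one of these colors is $i$, and the set is not an edge of $\G$.

Fix $v\in Z$ and a color $j\in\Lambda(v)\setminus\{\phi(v)\}$. Both $j$ and $\phi(v)$ lie in $B$. Since $s\ge2$, there is an $s$-set $S$ of colors with $\{i,j\}\subset S\subset A\cup\{j\}$. As $j\in\Lambda(v)$, we have $S\notin\cS_v$. By Definition~\ref{DEF:view}~\ref{view2}, fewer than $\varepsilon n^s\le\kappa n^s$ members of $L_{\G}(v)$ have image $S$. On the other hand,~\eqref{equ:stable} shows that at least $2\kappa n^s$ sets of size $s$ have image $S$. Hence $v$ lies in at least $\kappa n^s$ missing sets.

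By~\eqref{equ:inB}, a missing set contains at most three vertices of $Z$. So there are at least $\kappa|Z|n^s/3$ missing sets, and some vertex of color $i$ lies in at least $\kappa|Z|n^{s-1}/3$ of them. By Lemma~\ref{LEM:opt}~\ref{opt1}, this vertex has degree at most
\[
f(\alpha)\,\frac{n^s}{s!}-\frac{\kappa|Z|n^{s-1}}3.
\]
Comparing this with~\eqref{equ:theta} proves the claim.
\end{proof}

\begin{claim}\label{CLAIM:dense}
If $v\in Z'$ has $u$ neighbors in $Z$, then $|Z|\le M(t+u)$.
\end{claim}
\begin{proof}
Since $\Lambda'(v)=B$, every neighbor of $v$ with a color in $B$ lies in $Z$. So at most $un^{s-1}$ members of $L_{\G}(v)$ use a color from $B$. By Lemma~\ref{LEM:opt}~\ref{opt1}, there are at most $g(\alpha)n^s/s!$ other members. Together with~\eqref{equ:theta}, this gives $\rho-g(\alpha)\le\theta+s!\,u/n$. Claim~\ref{CLAIM:loss} and Lemma~\ref{LEM:opt}~\ref{opt2} now yield
\[
\frac{\kappa|Z|}3\le(K+1)\theta n+Ks!\,u\le3(K+1)s!\,(t+u).\qedhere
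\]
\end{proof}

If $|Z|\le2Mt$, then step (2) finds a strong coloring. Otherwise Claim~\ref{CLAIM:dense} shows that every vertex of $Z'$ has at least $|Z|/(2M)$ neighbors in $Z$, so step (3) applies. Consider the map $D\to[k]$ that agrees with $\phi$. By~\eqref{equ:inB}, it uses only colors from $B$, so each vertex of $Z'$ loses a color from its list $B$. All remaining lists have size at most two, and $\phi$ respects them. Hence the algorithm accepts.
\end{proof}

\section{Proof of Theorem~\ref{THM:weak}}\label{SEC:weak}
In this section $s\coloneqq r-\ell$, and we redefine
\[
a\coloneqq\big(k-2+2^{1-1/s}\big)^{-1}\quad\text{and}\quad b\coloneqq2^{-1/s}a.
\]
Thus $(k-2)a+2b=1$ and $2b^s=a^s$, and the claimed threshold is $1-a^s$.

When $\ell\ge2$, a view restricts the colors of $\ell$-sets and not those of single vertices. The next lemma shows that such restrictions still leave few colorings. Its proof adapts the argument for sparse--dense partitions of Feder--Hell--Klein--Motwani~\cite{FHKM03}.

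\begin{lemma}\label{LEM:enumerate}
Suppose that every $\ell$-subset $T$ of an $n$-set $V$ is given a set $J_T\subset[k]$ with $|J_T|\le1$. For $U\subset V$, call $\phi\colon U\to[k]$ \textbf{compatible} if every monochromatic $\ell$-set $T\subset U$ has its color in $J_T$. Then the compatible maps on $V$ can be listed in polynomial time.
\end{lemma}
\begin{proof}
Let $\phi$ and $\phi'$ be compatible maps on $U$, and let $i\ne j$. An $\ell$-set $T\subset\phi^{-1}(i)\cap\phi'^{-1}(j)$ would satisfy $\{i,j\}\subset J_T$, so this intersection has fewer than $\ell$ vertices. Hence $\phi$ and $\phi'$ differ on at most $q\coloneqq k(k-1)(\ell-1)$ vertices. It follows that there are at most $(kn+1)^q$ compatible maps on any given $U$.

Restrictions of compatible maps are compatible. So we can add the vertices of $V$ one at a time, extend each stored map in all $k$ ways, and keep the compatible extensions.
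\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:weak}]
\emph{The case $c>1-a^s$.} Choose $\varepsilon>0$ with $c-2k^s\varepsilon>1-a^s$, and assume that $n$ is large. For each view from Lemma~\ref{LEM:views}, let $J_T$ be the set of colors $i$ such that $\cS_T$ does not contain the multiset of $s$ copies of $i$. If $|J_T|\le1$ for all $T$, list the compatible maps by Lemma~\ref{LEM:enumerate} and keep those that are weak colorings. We show that every weak $k$-coloring $\phi$ is found in this way.

Let $x$ be the profile of $\phi$. If $x_i>a$ for some $i$, then an $\ell$-set of color $i$ has degree at most $(1-a^s+o(1))\binom{n-\ell}s$, which is too small. So $x_i\le a$ for all $i$. Any two distinct colors $i,j$ therefore satisfy $x_i+x_j\ge1-(k-2)a=2b$, and by convexity
\[
x_i^s+x_j^s\ge2b^s=a^s.
\]
Take a view in the list that is $\varepsilon$-faithful to $\phi$. If some $J_T$ contained two colors, then $w_x(\cS_T)\le1-a^s$, and Fact~\ref{FACT:degree} would contradict the degree condition. So $|J_T|\le1$ for all $T$. If $T$ is monochromatic of color $i$, then no member of its link is monochromatic of color $i$, and so $i\in J_T$ by Definition~\ref{DEF:view}~\ref{view1}. Hence $\phi$ is compatible, and the algorithm finds it.

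\medskip\noindent\emph{The case $c<1-a^s$.} Weak $2$-colorability of $3$-graphs is NP-complete~\cite{Lov73}. The same holds for $r$-graphs: repeat one vertex in each triple to obtain an $r$-pattern, and apply Fact~\ref{FACT:blowup}.

Let $X$ be an $r$-graph on a set $U$, and let $N\coloneqq C|U|$ for a large constant $C$. Take new disjoint sets $V_1,\dots,V_k$, where $|V_1|=|V_2|=\lceil bN\rceil$ and $|V_i|=\lceil aN\rceil$ for $i\ge3$. Let $\G$ consist of the edges of $X$ and of all $r$-subsets of $U\cup V_1\cup\dots\cup V_k$ that are contained in none of the sets
\[
U\cup V_1,\qquad U\cup V_2,\qquad V_3,\ \dots,\ V_k.
\]

Consider an $\ell$-set $T$ and an $s$-set $e$ disjoint from $T$ such that $T\cup e\notin\G$. If $T\subset V_i$ for some $i\ge3$, then $e\subset V_i$. Otherwise $e\subset U\cup V_1$ or $e\subset U\cup V_2$. Since $2b^s=a^s$, in both cases there are at most $(a^s+O(1/C))\binom{n-\ell}s$ such sets $e$. So $\delta_\ell(\G)\ge c\binom{n-\ell}s$ when $C$ is large.

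A weak coloring of $X$ with colors $1$ and $2$ extends to $\G$ by giving $V_i$ the color $i$. Conversely, take a weak $k$-coloring of $\G$. For each $i$, choose an $r$-set $R_i\subset V_i$ that is monochromatic, say of color $h(i)$. For $i\ne j$, one vertex of $R_i$ and $r-1$ vertices of $R_j$ form an edge, so $h$ is a permutation of $[k]$. For $i\ge3$, any vertex of $U$ forms an edge with $r-1$ vertices of $R_i$. Thus only the colors $h(1)$ and $h(2)$ appear on $U$, and $X$ is weakly $2$-colorable.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{THM:general} does not decide the complexity at $c=c(P)$. Theorem~\ref{THM:window} and the example preceding it show that both outcomes occur. The difference arises in Claim~\ref{CLAIM:loss}. For $r\ge3$, a vertex with an uncertain color lowers the degrees in the large color classes, while for $r=2$ it need not. It would be interesting to find a criterion that decides the boundary case for every pattern.

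Our general theorem concerns vertex degrees only. For $\ell\ge2$, a view places a constraint on every $\ell$-set, so the remaining problem is a constraint satisfaction problem on complete instances. Theorem~\ref{THM:CSP} does not apply directly to such problems. Lemma~\ref{LEM:enumerate} handles them for weak colorings, but we do not know whether $\Col_\ell(P,\cdot)$ has a threshold for every $P$ and $\ell$.

Finally, the exponents in our running times grow as $\varepsilon$ decreases in Lemma~\ref{LEM:views}. We have not tried to optimize them.

\end{document}
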